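\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The representation of $\alpha$-bounded families]{A short proof of the representation theorem for $\alpha$-bounded operator families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton, Lorist and Weis showed that a family of Banach space operators is $\alpha$-bounded for some Euclidean structure $\alpha$ precisely when it is the image of a bounded set of Hilbert space operators under a bounded algebra homomorphism. We give a short, self-contained proof, with smaller constants. The main step is a pure existence statement: a family of $\alpha$-bound less than one is contractive for a non-zero Hilbertian seminorm on an invariant subspace. The estimate for the homomorphism then comes from adding a rank-one operator to the family.
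\end{abstract}

\maketitle

\section*{Introduction}

Many theorems about bounded sets of Hilbert space operators remain true on Banach spaces once boundedness is strengthened to $\gamma$-boundedness or to a square function estimate. Kalton, Lorist and Weis \cite{KLW} found a common explanation. They call a family of norms $\nrm{\cdot}_\alpha$ on the powers $X^n$ of a Banach space $X$ a \emph{Euclidean structure} if
\begin{align}
 \nrm{(x)}_\alpha&=\nrm{x}, && x\in X, \tag{E1}\label{E1}\\
 \nrm{\mb A\mb x}_\alpha&\le\nrm{\mb A}\,\nrm{\mb x}_\alpha, && \mb x\in X^n,\ \mb A\in M_{m,n}(\C). \tag{E2}\label{E2}
\end{align}
Gaussian sums and lattice square functions are the standard examples. For $\Gamma\subseteq\mc L(X)$ let $\nrm{\Gamma}_\alpha\in[0,\infty]$ be the least $C$ such that
\begin{equation}\tag{B}\label{B}
 \nrm{(T_1y_1,\dots,T_ny_n)}_\alpha\le C\,\nrm{\mb y}_\alpha
\end{equation}
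for all $n\ge1$, $T_1,\dots,T_n\in\Gamma$ and $\mb y\in X^n$. If it is finite, $\Gamma$ is \emph{$\alpha$-bounded}.

Their representation theorem \cite[Theorems 1.3.2 and 1.4.6]{KLW} says that $\Gamma$ is $\alpha$-bounded for some $\alpha$ if and only if the inclusion of $\Gamma$ in $\mc L(X)$ factors as
\[
 \Gamma\xrightarrow{\ \tau\ }\mc B\xrightarrow{\ \rho\ }\mc L(X),
\]
where $\mc B$ is a closed algebra of Hilbert space operators, $\tau(\Gamma)$ is bounded and $\rho$ is a bounded algebra homomorphism. In addition, $\tau$ can be taken to be a homomorphism on the algebra generated by $\Gamma$. We reprove this in Theorems \ref{thm:rep} and \ref{thm:equiv}. With the same bound $2\nrm{\Gamma}_\alpha$ for $\tau$, we get $\nrm{\rho}\le2$ instead of $\nrm{\rho}\le4$.

\bigskip

The Hilbert space in \cite{KLW} is assembled from seminorms that satisfy three estimates at once: the operators in $\Gamma$ are bounded for them, they dominate a given function $F$, and they are dominated by a given function $G$. Our point is that only the first estimate has to be built into the construction. The proof consists of two observations.
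\begin{enumerate}[(i)]
\item If $\nrm{\Gamma}_\alpha<1$, then no contractive scalar matrix turns $(T_1y_1,\dots,T_ny_n)$ into $(x,y_1,\dots,y_n)$ with $x\neq0$. By the Hahn--Banach theorem, this alone gives a Hilbertian seminorm with $\nrm{x}_0=1$ for which $\Gamma$ is contractive.
\item If the family contains the operator $y\mapsto x^*(y)x$, then its contractivity reads $\abs{x^*(y)}\le\nrm{y}_0$. This is the lower bound needed to construct $\rho$.
\end{enumerate}
The following parts of the original argument thereby disappear:
\begin{itemize}
\item the functions $F$ and $G$, together with the inductive extension of $G$ along orbits and the infinite product that controls it \cite[Lemma 1.2.5, Step 1]{KLW};
\item the infimum over three-part decompositions weighted by $F$ and $G$, and the absorption estimate that keeps it finite \cite[Lemma 1.2.5, Step 2]{KLW};
\item the finite-dimensional comparison of norms and the subsequent specialization of the lemma \cite[Proposition 1.1.5 and Lemma 1.3.1]{KLW}.
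\end{itemize}
No generality is lost: the full lemma with $F$ and $G$, on which the factorization theorems in \cite[Chapter 2]{KLW} rest, follows from (i) by the same device as in (ii).

\subsection*{Earlier work}
We keep several ingredients of \cite{KLW}: the use of the Hahn--Banach theorem on the functions $x^*\mapsto\abs{x^*(y)}^2$, the passage from a relation between such functions to a contractive matrix, and the final direct sum. The first two are classical in Hilbert space factorization, see \cite{LP} and \cite[Theorem 7.3.4]{AK}. The Euclidean structure in our converse is also the one from \cite[Section 1.4]{KLW}, written as one formula and checked without matricial algebra norms.

Separating a cone with an order unit is the usual way to prove Positivstellens\"atze, see e.g.\ \cite{HM}. Observation (ii) is modelled on a device from robust control, where a performance estimate is reduced to a stability question by adding a fictitious block to the system \cite{DWS,BFGH}. Our contribution is to use these two ideas in place of the quantitative construction in \cite{KLW}.

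Related results include the characterization of operator algebras in \cite{BRS}, Le Merdy's factorization of products of two $\gamma$-bounded functions \cite{LM}, and the joint similarity criterion of Shalit and Shamovich \cite{SS}. None of these is used here. The only theorem we need is the Hahn--Banach theorem.

\subsection*{Structure of the note}
Section \ref{sec:seminorm} contains observation (i) and Section \ref{sec:rep} contains observation (ii). Section \ref{sec:converse} proves the converse and completes the proof of the theorem. In Section \ref{sec:twosided}, which is not needed for the theorem, we recover \cite[Lemma 1.2.5]{KLW}.

\subsection*{Notation and conventions}
We fix a complex Banach space $X\neq\{0\}$. Matrices carry the operator norm between Euclidean spaces. A seminorm is \emph{Hilbertian} if it comes from a positive semidefinite Hermitian form. Results of \cite{KLW} are numbered as in the arXiv version.

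\section{$\alpha$-bounded families and invariant seminorms}\label{sec:seminorm}

Let $\alpha$ be a Euclidean structure on $X$. By \eqref{E2}, deleting coordinates of a vector does not increase its $\alpha$-norm, and inserting zeros does not change it.

Definition \eqref{B} also makes sense for families of \emph{positively homogeneous} maps, that is, maps $T\colon X\to X$ with $T(ty)=tT(y)$ for $t\ge0$. We allow these, since the proofs are identical. Nonlinear maps occur only in Section \ref{sec:twosided}. We begin with three elementary facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item For families $\Gamma,\Gamma'$ of positively homogeneous maps, $\nrm{\Gamma\cup\Gamma'}_\alpha\le\nrm{\Gamma}_\alpha+\nrm{\Gamma'}_\alpha$.
\item For $x\in X$ and $x^*\in X^*$, the operator $Ry:=x^*(y)x$ satisfies $\nrm{\{R\}}_\alpha\le\nrm{x^*}\,\nrm{x}$.
\item The strongly closed absolutely convex hull $\Gamma_0$ of a non-empty set $\Gamma\subseteq\mc L(X)$ satisfies $\nrm{\Gamma_0}_\alpha=\nrm{\Gamma}_\alpha$.
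\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the coordinates according to whether $T_k\in\Gamma$ and use the triangle inequality.

For (ii), let $\mb y\in X^n$ and consider the column $\mb c:=(x^*(y_k))_{k=1}^n$. By \eqref{E1} and \eqref{E2},
\[
 \nrm{(Ry_k)_{k=1}^n}_\alpha\le\nrm{\mb c}\,\nrm{x}
 \quad\text{and}\quad
 \nrm{\mb c}^2=x^*\Bigl(\sum_{k=1}^n\overline{c_k}\,y_k\Bigr)\le\nrm{x^*}\,\nrm{\mb c}\,\nrm{\mb y}_\alpha .
\]

For (iii), note that as a function of any one $T_k$, the left-hand side of \eqref{B} is convex, strongly continuous and invariant under multiplication by unimodular scalars. So \eqref{B} passes from $\Gamma$ to $\Gamma_0$, one variable at a time.
\end{proof}

The next lemma is the heart of the proof. It makes no comparison between the seminorm and the norm of $X$.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a family of positively homogeneous maps on $X$ with $\nrm{\Gamma}_\alpha<1$, and let $0\neq x\in X$. Then there are a $\Gamma$-invariant subspace $Z\subseteq X$ containing $x$ and a Hilbertian seminorm $\nrm{\cdot}_0$ on $Z$ such that
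\[
 \nrm{x}_0=1\qquad\text{and}\qquad\nrm{Ty}_0\le\nrm{y}_0,\quad y\in Z,\ T\in\Gamma .
\]
\end{lemma}

\begin{proof}
For $y\in X$ put $\phi_y(x^*):=\abs{x^*(y)}^2$. For real functions $u,v$ on $X^*$ write $u\preceq v$ if
\[
 u+\sum_{k=1}^n\phi_{y_k}\le v+\sum_{k=1}^n\phi_{T_ky_k}
\]
pointwise, for some $n\ge0$, $y_k\in X$ and $T_k\in\Gamma$. Such inequalities can be added and multiplied by $t>0$ (replace $y_k$ by $\sqrt t\,y_k$). So $\preceq$ is a vector space preorder. Moreover, $u\le v$ implies $u\preceq v$, and
\begin{equation}\label{eq:Ty}
 \phi_{Ty}\preceq\phi_y,\qquad y\in X,\ T\in\Gamma .
\end{equation}

\medskip
\textbf{Step 1: $\phi_x\not\preceq0$.}
Suppose that $\phi_x+\sum_{k=1}^n\phi_{y_k}\le\sum_{k=1}^n\phi_{T_ky_k}$. As $x\neq0$, we have $n\geq1$. The inequality says that
\[
 \bigl(x^*(T_1y_1),\dots,x^*(T_ny_n)\bigr)\mapsto\bigl(x^*(x),x^*(y_1),\dots,x^*(y_n)\bigr),\qquad x^*\in X^*,
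\]
is a well-defined linear contraction on a subspace of $\C^n$. Extend it by zero on the orthogonal complement to a matrix $\mb A$. Since $X^*$ separates points, $(x,\mb y)=\mb A(T_ky_k)_{k=1}^n$, and therefore
\[
 \nrm{(x,\mb y)}_\alpha\le\nrm{(T_ky_k)_{k=1}^n}_\alpha\le\nrm{\Gamma}_\alpha\nrm{\mb y}_\alpha\le\nrm{\Gamma}_\alpha\nrm{(x,\mb y)}_\alpha .
\]
This is impossible, because $\nrm{\Gamma}_\alpha<1$ and $x\ne0$.

\medskip
\textbf{Step 2: a monotone functional.}
Let $V$ be the real vector space of all $v$ such that $-s\phi_x\preceq v\preceq s\phi_x$ for some $s\ge0$, and put
\[
 p(v):=\inf\{t\in\R: v\preceq t\phi_x\},\qquad v\in V.
\]
If $-s\phi_x\preceq v\preceq t\phi_x$, then $t\ge-s$ by Step 1. So $p$ is finite, and it is clearly sublinear. By the Hahn--Banach theorem there is a linear $f\colon V\to\R$ with $f\le p$. Since $v\preceq0$ gives $f(v)\le0$, the functional $f$ is monotone for $\preceq$. Since $f(\pm\phi_x)\le\pm1$, we have $f(\phi_x)=1$.

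\medskip
\textbf{Step 3: the seminorm.}
Let $Z$ be the set of all $y\in X$ with $\phi_y\preceq s\phi_x$ for some $s\ge0$, or equivalently with $\phi_y\in V$. It contains $x$ and is $\Gamma$-invariant by \eqref{eq:Ty}. It is a subspace, because $\phi_{\lambda y}=\abs{\lambda}^2\phi_y$ and $\phi_{y+z}\le2\phi_y+2\phi_z$.

Extend $f$ complex linearly to $V+iV$. For $y,z\in Z$ the function $x^*\mapsto x^*(y)\overline{x^*(z)}$ lies in $V+iV$ by polarization, and we let $\langle y,z\rangle$ be the value of $f$ on it. This form is sesquilinear with $\langle y,y\rangle=f(\phi_y)\ge0$. Hence $\nrm{y}_0:=f(\phi_y)^{1/2}$ is a Hilbertian seminorm with $\nrm{x}_0=1$, and \eqref{eq:Ty} gives $\nrm{Ty}_0\le\nrm{y}_0$.
\end{proof}

\section{Representing an $\alpha$-bounded family on a Hilbert space}\label{sec:rep}

We now apply Lemma \ref{lem:key} to a multiple of $\Gamma$, enlarged by one rank-one operator.

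\begin{theorem}\label{thm:rep}
Let $\alpha$ be a Euclidean structure on $X$, let $\Gamma\subseteq\mc L(X)$ be $\alpha$-bounded and let $M>\nrm{\Gamma}_\alpha$. Let $\mc A$ be the unital algebra generated by $\Gamma$. Then there are a Hilbert space $H$, a closed unital subalgebra $\mc B\subseteq\mc L(H)$ and unital algebra homomorphisms $\tau\colon\mc A\to\mc B$ and $\rho\colon\mc B\to\mc L(X)$ such that $\rho\tau(S)=S$ for all $S\in\mc A$ and
\[
 \sup_{T\in\Gamma}\nrm{\tau(T)}\le M,\qquad\nrm{\rho}\le\frac{M}{M-\nrm{\Gamma}_\alpha}.
\]
\end{theorem}

\begin{proof}
Put $\delta:=1-\nrm{\Gamma}_\alpha/M$. For each pair $\eta=(x,x^*)$ with $\nrm{x}=1$ and $\nrm{x^*}<\delta$, let $R_\eta y:=x^*(y)x$. By Lemma \ref{lem:basic}, the family $M^{-1}\Gamma\cup\{R_\eta\}$ has $\alpha$-bound less than $1$. So Lemma \ref{lem:key} gives an invariant subspace $Z_\eta\ni x$ and a Hilbertian seminorm on it with $\nrm{x}_\eta=1$ and
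\begin{equation}\label{eq:eta}
 \nrm{Ty}_\eta\le M\nrm{y}_\eta,\qquad
 \abs{x^*(y)}=\nrm{R_\eta y}_\eta\le\nrm{y}_\eta
\end{equation}
for $y\in Z_\eta$ and $T\in\Gamma$. Let $H_\eta$ be the completion of $Z_\eta$ modulo the null vectors.

Every $S\in\mc A$ is a linear combination of products of elements of $\Gamma\cup\{I\}$. So it maps $Z_\eta$ into itself and induces an operator $\tau_\eta(S)$ on $H_\eta$, with a norm bound independent of $\eta$. Thus $\tau:=\bigoplus_\eta\tau_\eta$ is a unital representation of $\mc A$ on $H:=\bigoplus_\eta H_\eta$, and $\nrm{\tau(T)}\le M$ for $T\in\Gamma$. By \eqref{eq:eta},
\[
 \abs{x^*(Sx)}\le\nrm{Sx}_\eta\le\nrm{\tau(S)},\qquad S\in\mc A .
\]
The supremum over $\eta$ gives $\delta\nrm{S}\le\nrm{\tau(S)}$. Hence $\tau$ is injective, and $\tau^{-1}$ extends by continuity to a homomorphism $\rho$ on $\mc B:=\overline{\tau(\mc A)}$ with $\nrm{\rho}\le1/\delta$.
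\end{proof}

From now until the end of Section \ref{sec:converse} we leave out the trivial case $\Gamma\subseteq\{0\}$. Let $\Gamma_0$ be as in Lemma \ref{lem:basic}, and let $\mc L_\Gamma(X)$ be the span of $\Gamma_0$, equipped with the Minkowski functional of $\Gamma_0$. For $\Gamma=\Gamma_0$, the following is \cite[Theorem 1.3.2]{KLW}, with $2$ in place of $4$ as the bound for $\rho$.

\begin{corollary}\label{cor:rep}
Let $\Gamma\subseteq\mc L(X)$ be $\alpha$-bounded. Then there are a Hilbert space $H$, a closed unital subalgebra $\mc B\subseteq\mc L(H)$, an algebra homomorphism $\rho\colon\mc B\to\mc L(X)$ and a linear map $\tau\colon\mc L_\Gamma(X)\to\mc B$ with
\[
 \rho\tau=\mathrm{id},\qquad\nrm{\tau}\le2\nrm{\Gamma}_\alpha,\qquad\nrm{\rho}\le2 .
\]
The map $\tau$ extends to a homomorphism from the algebra generated by $\Gamma_0$ into $\mc B$, and the extension still satisfies $\rho\tau=\mathrm{id}$.
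\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(iii) we may apply Theorem \ref{thm:rep} to $\Gamma_0$ with $M=2\nrm{\Gamma}_\alpha$.
\end{proof}

\section{From $C^*$-boundedness back to $\alpha$-boundedness}\label{sec:converse}

For the converse we test vectors in $X^n$ against contractive rows of operators.

\begin{proposition}\label{prop:converse}
Let $H$ be a Hilbert space, let $\mc B\subseteq\mc L(H)$ be a subalgebra and let $\rho\colon\mc B\to\mc L(X)$ be a bounded algebra homomorphism. Put $K:=\max\{1,\nrm{\rho}\}$. Then there is a Euclidean structure $\alpha$ on $X$ such that
\[
 \nrm{\{\rho(B):B\in\mc B,\ \nrm{B}\le1\}}_\alpha\le K .
\]
\end{proposition}

\begin{proof}
For $\mb x\in X^n$ define $\nrm{\mb x}_\alpha:=\max\{\nrm{\mb x}_{\op},K^{-1}\nrm{\mb x}_\rho\}$, where
\[
 \nrm{\mb x}_{\op}:=\sup_{\mb a}\Bigl\|\sum_{k=1}^na_kx_k\Bigr\|,\qquad
 \nrm{\mb x}_\rho:=\sup_{\mb S}\Bigl\|\sum_{k=1}^n\rho(S_k)x_k\Bigr\| .
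\]
Here $\mb a$ runs over the contractive scalar rows, and $\mb S$ runs over the rows with entries in $\mc B$ that are contractions from $H^n$ to $H$. The first supremum is a norm and the second is a seminorm. Property \eqref{E1} holds since $\nrm{(x)}_{\op}=\nrm{x}$ and $\nrm{(x)}_\rho\le K\nrm{x}$. Property \eqref{E2} holds since both classes of rows are stable under right multiplication by contractive scalar matrices.

Let $B_1,\dots,B_n\in\mc B$ be contractions and put $\mb y:=(\rho(B_k)x_k)_{k=1}^n$. For $\mb a$ and $\mb S$ as above, $(a_kB_k)_{k=1}^n$ and $(S_kB_k)_{k=1}^n$ are contractive rows with entries in $\mc B$. So both $\nrm{\mb y}_{\op}$ and $\nrm{\mb y}_\rho$ are at most $\nrm{\mb x}_\rho$, and hence $\nrm{\mb y}_\alpha\le\nrm{\mb x}_\rho\le K\nrm{\mb x}_\alpha$.
\end{proof}

Following \cite{KLW}, we call $\Gamma\subseteq\mc L(X)$ \emph{$C^*$-bounded with constant $C$} if there are a closed unital subalgebra $\mc B$ of some $\mc L(H)$ and a bounded algebra homomorphism $\rho\colon\mc B\to\mc L(X)$ such that every $T\in\Gamma$ is of the form $\rho(B)$ with $\nrm{\rho}\,\nrm{B}\le C$. We write $\nrm{\Gamma}_{C^*}$ for the infimum of these constants. We can now state the full equivalence, which contains \cite[Theorem 1.4.6]{KLW}.

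\begin{theorem}\label{thm:equiv}
For $\Gamma\subseteq\mc L(X)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ is $\alpha$-bounded for some Euclidean structure $\alpha$ on $X$.
\item There are a closed subalgebra $\mc B$ of some $\mc L(H)$, a bounded linear map $\tau\colon\mc L_\Gamma(X)\to\mc B$ and a bounded algebra homomorphism $\rho\colon\mc B\to\mc L(X)$ with $\rho\tau=\mathrm{id}$.
\item $\Gamma$ is $C^*$-bounded.
\end{enumerate}
We have $\nrm{\Gamma}_{C^*}\le4\nrm{\Gamma}_\alpha$ for every $\alpha$. If $\Gamma$ is $C^*$-bounded with constant $C$, then $\nrm{\Gamma}_\alpha\le C$ for some $\alpha$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:rep} shows that (i) implies (ii). It also gives (iii), since $\nrm{\rho}\,\nrm{\tau(T)}\le4\nrm{\Gamma}_\alpha$ for $T\in\Gamma$.

Under (ii) or (iii), $\Gamma$ is the image under $\rho$ of a bounded subset of $\mc B$, so (i) follows from Proposition \ref{prop:converse}. In case (iii), $\rho\ne0$ because $\Gamma\not\subseteq\{0\}$, so $\rho(I)$ is a non-zero idempotent. Thus $K=\nrm{\rho}$, and the proposition gives $\nrm{\Gamma}_\alpha\le C$.
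\end{proof}

\section{Seminorms between prescribed bounds}\label{sec:twosided}

Finally we deduce \cite[Lemma 1.2.5]{KLW}, with the constant $3$ in place of $4$. The operator $y\mapsto x^*(y)x$ is now replaced by the maps $y\mapsto F(y)z$.

\begin{proposition}\label{prop:FG}
Let $\alpha$ be a Euclidean structure on $X$, let $\Gamma\subseteq\mc L(X)$ be $\alpha$-bounded and let $Y\subseteq X$ be a subspace. Let $F\colon X\to[0,\infty)$ and $G\colon Y\to[0,\infty)$ be positively homogeneous with
\[
 \sum_{k=1}^nF(y_k)^2\le\nrm{\mb y}_\alpha^2,\qquad
 \nrm{\mb z}_\alpha^2\le\sum_{k=1}^nG(z_k)^2
\]
for all $n\ge1$, $\mb y\in X^n$ and $\mb z\in Y^n$. Then the smallest $\Gamma$-invariant subspace $X_0\supseteq Y$ carries a Hilbertian seminorm such that
\[
 \nrm{Ty}_0\le2\nrm{\Gamma}_\alpha\nrm{y}_0,\qquad F(y)\le\nrm{y}_0,\qquad\nrm{z}_0\le3G(z)
\]
for all $T\in\Gamma$, $y\in X_0$ and $z\in Y$.
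\end{proposition}

\begin{proof}
If $F$ vanishes on $X_0$, take the zero seminorm. Otherwise fix $x\in X_0$ with $F(x)>0$. Unless $\Gamma\subseteq\{0\}$, rescale so that $\nrm{\Gamma}_\alpha=\frac12$.

The set $U:=\{z\in Y:G(z)\le1\}$ spans $Y$. For $z\in U$ put $R_zy:=\frac13F(y)z$. By the two hypotheses,
\[
 \nrm{(R_{z_k}y_k)_{k=1}^n}_\alpha\le\frac13\Bigl(\sum_{k=1}^nF(y_k)^2\Bigr)^{1/2}\le\frac13\nrm{\mb y}_\alpha,\qquad z_1,\dots,z_n\in U .
\]
So $\Gamma\cup\{R_z:z\in U\}$ has $\alpha$-bound at most $\frac56$, and Lemma \ref{lem:key} gives an invariant subspace $Z\ni x$ with a seminorm $\nrm{\cdot}_1$. As $Z$ contains every $R_zx$, it contains $U$ and hence $X_0$. The contractivity of $R_z$ reads
\[
 F(y)\nrm{z}_1\le3\nrm{y}_1,\qquad y\in X_0,\ z\in U .
\]
Taking $y=x$ shows that $m:=\sup_{z\in U}\nrm{z}_1$ is finite. The null vectors form a $\Gamma$-invariant subspace that does not contain $x$, so it cannot contain $U$. Thus $m>0$, and $\nrm{\cdot}_0:=\frac3m\nrm{\cdot}_1$ satisfies all three estimates.
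\end{proof}

\end{document}
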